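\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{teo}[definition]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathscr A}
\newcommand{\K}{\mathscr K}
\newcommand{\M}{\mathscr M}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\Aecod}{\A_e\text{-}\mathrm{cod}}

\title{A short proof of the density theorem for the extra-nice dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oset Sinha, Ruas and Wik Atique proved that, when $(n+1,p+1)$ is in the nice dimensions, the locally stable 1-parameter families of maps $N^n\to P^p$ are dense exactly when $(n,p)$ is extra-nice. Their proof depends on a case by case study of stable germs. We replace that study by one dimension count, and show that the hypothesis on $(n+1,p+1)$ can be dropped. The same count gives their characterization of the extra-nice dimensions by hyperplane sections of real stable germs.
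\end{abstract}

\maketitle

\section{Introduction}

Whitney found the first pairs of dimensions in which every smooth map can be approximated by stable ones, and Thom found a pair in which this fails. Mather settled the question: stable maps are dense precisely in the \emph{nice dimensions}, where jet space consists of finitely many contact orbits outside a set too small for a generic map to meet (\cite{MaV}, \cite{MaVI}).

A path between two stable maps cannot in general stay among stable maps. The best one can ask, as in Cerf's work on functions (\cite{cerf}), is that stability is lost only finitely often and that the path versally unfolds each unstable germ it contains. Oset Sinha, Ruas and Wik Atique (\cite{ORW}) call such paths \emph{locally stable families}. They introduced the \emph{extra-nice dimensions} by a finiteness condition on $\A$-orbits. Assuming that $(n+1,p+1)$ is nice, they proved that locally stable families are dense if and only if $(n,p)$ is extra-nice (\cite[Theorem 6.4]{ORW}). See \cite{ruas} for a survey of the subject. We know of no other proof of their theorem.

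The hard direction is the failure of density outside the extra-nice dimensions. One needs a family whose bad singularities cannot be perturbed away, and in \cite{ORW} such families are obtained by first locating the boundary of the extra-nice dimensions. This uses the classification of simple local algebras, Damon's theorem on sections of discriminants (\cite{damon}), the theory of augmentations (\cite{CMW}), and the liftable vector fields of several corank 2 germs, some of them found by computer.

In this paper we use none of these. We show that \emph{every} submanifold of jet space of codimension at most $n+1$ is met transversally by some 1-parameter family. If it were not, there would be too many polynomial families meeting it at two points (Lemma \ref{meet}). The hard direction then takes a few lines. For the other direction we use transversality, as \cite{ORW} does. The argument given there deals with jets at one point. Since the stability of a map also depends on its multigerms, we include a short treatment of these.

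Counting the dimension of an incidence variety is a classical device in the study of dual varieties (see \cite{katz}). The closest result to Lemma \ref{meet} that we know is due to Bernard and Mandorino (\cite{BeMa}). They prove the stronger statement that, for an analytic submanifold of a jet bundle, the non-transverse jets have codimension greater than the dimension of the source. We do not use their theorem. Perturbing inside a finite dimensional space of maps goes back to Thom (compare \cite{MaGP}), and Lemma \ref{versal} is a variant of an argument of Mather (\cite{MaIII}).

Section 2 fixes the definitions and the classical results that we use. Section 3 contains the dimension count, and Section 4 completes the proof of the density theorem. Section 5, which is not needed for that proof, deals with hyperplane sections. Our method does not say which pairs are extra-nice; for that we refer to \cite[Section 5]{ORW}.

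\section{Notation}

Throughout, $N$ and $P$ are non-empty smooth manifolds without boundary, of dimensions $n,p\geq1$, and $N$ is compact. Spaces of maps carry the $C^\infty$ topology.

For a multigerm $f:(\R^n,S)\to(\R^p,0)$ we use the notation of \cite{Wall}. Thus $\M_n\subset\OO_n$ and $\M_p\subset\OO_p$ are the ideals of germs vanishing on $S$ and at $0$, and $\theta(f)$ is the module of vector fields along $f$, on which $\OO_p$ acts through $f$. We have $tf(\xi)=df\circ\xi$, $wf(\eta)=\eta\circ f$ and
\begin{align*}
T\A_ef&=tf(\theta_n)+wf(\theta_p), & T\A f&=tf(\M_n\theta_n)+wf(\M_p\theta_p),\\
T\K_ef&=tf(\theta_n)+\M_p\theta(f), & T\K f&=tf(\M_n\theta_n)+\M_p\theta(f).
\end{align*}
We set $\Aecod(f)=\dim\theta(f)/T\A_ef$, and call $f$ stable if this is $0$. The constant vector fields form a subspace $\R^p\subset\theta(f)$.

\begin{definition}[\cite{MaV}, \cite{ORW}]
The pair $(n,p)$ is \emph{nice} if, for all large $k$, the space $J^k(n,p)$ has a Zariski closed $\K$-invariant subset of codimension at least $n+1$ outside which there are finitely many $\K$-orbits. It is \emph{extra-nice} if the same holds with $\A$ in place of $\K$ and $n+2$ in place of $n+1$.
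\end{definition}

\begin{teo}[Mather, \cite{MaIV}, \cite{MaV}]\label{mather}
\leavevmode
\begin{enumerate}
\item[a)] A multigerm $f$ is stable if and only if $T\K_ef+\R^p=\theta(f)$, and it is enough to check this modulo $\M_n^{p+1}\theta(f)$.
\item[b)] A proper map to a $p$-manifold is stable if and only if all its multigerms are stable, and it is enough to check those with at most $p+1$ branches.
\item[c)] Stable maps are dense in $C^\infty(N,P)$ if and only if $(n,p)$ is nice.
\end{enumerate}
\end{teo}

By a), a multigerm is unstable exactly when certain minors vanish, and these minors are polynomials in the $(p+1)$-jets of its branches.

For a family $F:N\times[0,1]\to P$ we write $F_t=F(\cdot,t)$ and $\widetilde F(x,t)=(F(x,t),t)$. If $f$ is a multigerm of $F_{t_0}$, then $\dot F\in\theta(f)$ denotes $\partial F/\partial t$ at $t=t_0$. By the versality theorem (\cite[Theorem 3.3]{Wall}), $\widetilde F$ is an $\A_e$-versal unfolding of a germ $f$ if and only if $T\A_ef+\R\dot F=\theta(f)$.

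\begin{definition}[\cite{ORW}]\label{locstable}
The family $F$ is \emph{locally stable} if
\begin{enumerate}
\item[(L1)] $\widetilde F$ is stable;
\item[(L2)] the map $F_t$ is stable for all but finitely many $t$;
\item[(L3)] the germ of $F_t$ at $x$ is unstable for only finitely many $(x,t)$, and $\widetilde F$ is an $\A_e$-versal unfolding of each of these germs.
\end{enumerate}
\end{definition}

As the source of $\widetilde F$ has a boundary, we read (L1) as the stability of all its multigerms. Nothing depends on this choice (Remark \ref{final}).

We next recall how these notions are expressed by transversality (\cite{MaV}, \cite{Wall}). An $\A$-invariant set $W\subset J^k(n,p)$ defines a subbundle $W(N,P)$ of $J^k(N,P)$. Given $\K$-orbits $K_1,\dots,K_r$, the points of $\prod_iK_i(N,P)$ whose $r$ targets coincide form a submanifold of $J^k(N,P)^r$, called a \emph{contact class}. Let $N^{(r)}$ be the set of $r$-tuples of distinct points of $N$, and let
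$${}_rj_1^kF:N^{(r)}\times[0,1]\to J^k(N,P)^r,\qquad (x_1,\dots,x_r,t)\mapsto\big(j^kF_t(x_i)\big)_{i}.$$
We omit $r$ when $r=1$. Let $f$ be the multigerm of $F_t$ at points $x_1,\dots,x_r$ with a common image. With the source points fixed, the tangent space to the contact class of $f$ is $T\K f+\R^p$ modulo $\M_n^{k+1}\theta(f)$. For $r=1$, that of the bundle of its $\A$-orbit is $T\A f+\R^p$. Moving the source points and $t$ adds the partial derivatives of the branches and $\dot F$. So, for $r=1$, the map $j_1^kF$ is transverse to the $\A$-orbit at this point if and only if
\begin{equation}\label{A}
T\A_ef+\R\dot F+\M_n^{k+1}\theta(f)=\theta(f),
\end{equation}
and, for any $r$, the map ${}_rj_1^kF$ is transverse to the contact class if and only if
\begin{equation}\label{K}
T\K_ef+\R^p+\R\dot F+\M_n^{k+1}\theta(f)=\theta(f).
\end{equation}
For a single map the same holds without the term $\R\dot F$.

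Consider also the surjection
\begin{equation}\label{restr}
\theta(\widetilde F)\to\theta(f),\qquad(\eta,a)\mapsto(\eta-a\,\partial F/\partial t)|_{t=t_0}.
\end{equation}
Its kernel is generated by $(t-t_0)\theta(\widetilde F)$ and $\partial\widetilde F/\partial t$, so it lies in $T\K_e\widetilde F$. The image of $T\K_e\widetilde F$ is $T\K_ef$, and that of $\R^{p+1}$ is $\R^p+\R\dot F$. Hence $\theta(\widetilde F)/T\K_e\widetilde F\cong\theta(f)/T\K_ef$. By Theorem \ref{mather} a), \emph{for $k\geq p+1$ condition \eqref{K} says that the multigerm of $\widetilde F$ is stable.}

Finally, we use the dimension theory of semialgebraic sets (\cite[Sections 2.8, 2.9, 9.1]{BCR}). Up to a semialgebraic subset of smaller dimension, a non-empty semialgebraic set $W$ is a finite union of connected semialgebraic submanifolds which are open in $W$ and have dimension $\dim W$. We call these its \emph{top strata}. The $\A$-orbits and $\K$-orbits in $J^k(n,p)$ are semialgebraic submanifolds. The dimension of the $\A$-orbit of a jet is the rank of a matrix depending polynomially on the jet. Therefore
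$$\Lambda^k=\{\sigma\in J^k(n,p):\text{the $\A$-orbit of $\sigma$ has codimension}\geq n+2\}$$
is Zariski closed and $\A$-invariant.

\section{Submanifolds of jet space that cannot be avoided}

One cannot choose the point at which a jet extension will be transverse to a given submanifold. For example, the contact orbit of $(x,y^3)$ has codimension 2 in $J^3(2,2)$, but no map with this 3-jet is transverse to it there. We show that some point always works. The case $m=0$ below concerns maps and the case $m=1$ concerns families.

For $Q:\R^n\times\R^m\to\R^p$ and $z=(x,t)$, let $\sigma_Q(z)\in J^k(n,p)$ be the $k$-jet at $u=0$ of $u\mapsto Q(x+u,t)-Q(x,t)$.

\begin{lem}\label{meet}
Let $m\in\{0,1\}$ and let $Y\subset J^k(n,p)$ be a non-empty submanifold of codimension at most $n+m$. Then there is a polynomial map $Q$ such that $\sigma_Q$ meets $Y$ transversally at some point.

Consequently, for all $F$ in some non-empty open subset of $C^\infty(N\times[0,1]^m,P)$, some germ of some $F_t$ has, in suitable coordinates, its $k$-jet in $Y$.
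\end{lem}

\begin{proof}
By Hermite interpolation, a polynomial of degree less than $r(k+1)$ can be given arbitrary $k$-jets at $r$ distinct points. Let $V$ be the space of polynomial maps $\R^{n+m}\to\R^p$ of degree at most $2k+1$. Put $v=\dim V$ and $e=n+m-\cod Y\geq0$. For $z\neq z'$ the linear map $Q\mapsto(\sigma_Q(z),\sigma_Q(z'))$ is onto. Hence
\begin{align*}
E_1&=\{(Q,z):\sigma_Q(z)\in Y\},\\
E_2&=\{(Q,z,z'):z\neq z',\ \sigma_Q(z)\in Y,\ \sigma_Q(z')\in Y\}
\end{align*}
are non-empty manifolds, of dimensions $v+e$ and $v+2e$.

Let $v-\delta$ be the largest rank of the projection $\pi:E_1\to V$. Near a point where it is attained the rank is constant. So there $E_1$ has coordinates $(a,b)\in\R^{v-\delta}\times\R^{e+\delta}$ in which $\pi$ depends only on $a$. Suppose that $\delta>0$. Then there are pairs of points $(a,b)$, $(a,b')$ with $b\neq b'$. They form a submanifold of $E_2$ of dimension
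$$(v-\delta)+2(e+\delta)=\dim E_2+\delta,$$
which is absurd. So $\pi$ is a submersion at some $(Q,z)$. As $(Q,z)\mapsto\sigma_Q(z)$ is a submersion, this means that $\sigma_Q$ is transverse to $Y$ at $z$.

After a translation we may assume that $z=(0,t_0)$ with $t_0\in(0,1)^m$. Choose charts $\R^n\subset N$ and $\R^p\subset P$, and a compactly supported function $\chi$ on $\R^n$ equal to 1 near $0$. Then $\chi(x)Q(x,t)$ extends by a constant to $N\times[0,1]^m$. Its transverse intersection with $Y$ survives all small perturbations.
\end{proof}

\begin{prop}\label{finite}
If $(n,p)$ is nice and $k$ is large, then there are only finitely many $\A$-orbits in $J^k(n,p)\setminus\Lambda^k$.
\end{prop}

\begin{proof}
Fix $c\leq n+1$ and let $W$ be the union of the $\A$-orbits of codimension $c$. This set is semialgebraic. We may assume that it is non-empty, so that $d=\cod W\leq c$.

Suppose that $d<c$. Then $d\leq n$. As $(n,p)$ is nice, a top stratum of $W$ is covered by finitely many $\K$-orbits and a set of smaller dimension. So one $\K$-orbit $K$ contains a non-empty open subset $Y$ of this stratum. Stable maps are dense, so Lemma \ref{meet} with $m=0$ gives a stable germ $f$ with $j^kf\in Y$. Multiplying $\theta(f)=T\A_ef$ by $\M_p$ gives $\M_p\theta(f)\subset T\A f$, that is, $T\K f=T\A f$. Hence $c=\cod K\leq\cod Y=d$, a contradiction.

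Thus every orbit in $W$ has the dimension of $W$. It therefore meets some top stratum, and it meets each top stratum in an open set. Being connected, a top stratum lies in a single orbit. So $W$ contains no more orbits than it has top strata.
\end{proof}

\section{Density of locally stable 1-parameter families}

We first check that versality can be read in one fixed jet space.

\begin{lem}\label{versal}
Let $f$ be a monogerm and $k\geq2p+1$. If \eqref{A} holds, then $T\A_ef+\R\dot F=\theta(f)$.
\end{lem}

\begin{proof}
We use Nakayama's lemma in the following form: if $M$ is a finitely generated module and $\dim M/\M^{l+1}M\leq l$, then $\M^iM=\M^{i+1}M$ for some $i\leq l$, and so $\M^lM=0$.

Let $M=\theta(f)/tf(\theta_n)$. By \eqref{A}, the $\OO_n$-module $M/\M_pM$ is spanned by $\R^p$ and $\dot F$ modulo $\M_n^{p+2}$. Taking $l=p+1$ we get $\M_n^{p+1}M\subset\M_pM$. Hence $\M_n^{2p+2}M\subset\M_p^2M$, and $M$ is finitely generated over $\OO_p$ by the preparation theorem. Now \eqref{A} shows that the $\OO_p$-module $C=\theta(f)/T\A_ef$, a quotient of $M$, satisfies $C=\R\dot F+\M_p^2C$. Taking $l=1$ we get $\M_pC=0$, so $C=\R\dot F$.
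\end{proof}

\begin{teo}\label{main}
The following are equivalent:
\begin{enumerate}
\item[i)] $(n,p)$ is extra-nice;
\item[ii)] $(n,p)$ is nice and $\cod\Lambda^k\geq n+2$ for all large $k$;
\item[iii)] the locally stable families are dense in $C^\infty(N\times[0,1],P)$.
\end{enumerate}
\end{teo}

\begin{proof}
iii) $\Rightarrow$ ii). Approximating constant families and using (L2), we see that stable maps are dense. So $(n,p)$ is nice. A locally stable family $F$ satisfies \eqref{A} at every point, so $j_1^kF$ is transverse to every $\A$-orbit. Its source has dimension $n+1$, hence it misses $\Lambda^k(N,P)$. By Lemma \ref{meet} with $m=1$, the set $\Lambda^k$ contains no submanifold of codimension at most $n+1$.

\smallskip
ii) $\Rightarrow$ i). By Proposition \ref{finite}, the set $\Lambda^k$ has the required properties.

\smallskip
i) $\Rightarrow$ iii). Fix $k\geq2p+1$ and write $J^k(n,p)=\Lambda\cup O_1\cup\dots\cup O_s$, where $\Lambda$ is Zariski closed, invariant and of codimension at least $n+2$, and the $O_i$ are $\A$-orbits. Let $\mathcal S$ be the countable collection consisting of
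\begin{itemize}
\item submanifolds of codimension at least $n+2$ covering $\Lambda(N,P)$;
\item the bundles $O_i(N,P)$ and the products $O_i(N,P)\times O_j(N,P)$;
\item the contact classes with $r\leq p+2$ formed from the $\K$-orbits of the $O_i$.
\end{itemize}

1) \emph{We approximate a given family by an analytic one transverse to $\mathcal S$.} By \cite{whitney} we may take $N\subset\R^a$ and $P\subset\R^b$ to be analytic submanifolds. Let $\rho$ be the normal projection of a tubular neighbourhood onto $P$; it is an analytic submersion. By the Weierstrass theorem, approximate the given family by a polynomial map $q_0:\R^a\times\R\to\R^b$. Put
$$F(x,t)=\rho\big(q_0(x,t)+q(x)\big).$$
Here $q:\R^a\to\R^b$ is a small polynomial map of degree less than $(p+2)(k+1)$, and $t$ ranges over an open interval $I\supset[0,1]$. For $r\leq p+2$ and each fixed $t$, the map $(q,x_1,\dots,x_r)\mapsto(j^kF_t(x_i))_i$ is a submersion, by Hermite interpolation. By Sard's theorem, for almost every $q$ the maps ${}_rj_1^kF$ and their restrictions to all rational values of $t$ are transverse to the members of $\mathcal S$. Fix such a $q$, as small as we please.

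Then $j_1^kF$ misses $\Lambda(N,P)$, so the jet of every germ of every $F_t$ lies in some $O_i$. Thus \eqref{K} holds for all multigerms with at most $p+2$ branches, and for rational $t$ it holds without $\R\dot F$. By Theorem \ref{mather}, the proper map $\widetilde F:N\times I\to P\times I$ is stable, and so is $F_t$ for every rational $t$. In particular (L1) holds.

2) \emph{$F$ satisfies} (L2). For $r\leq p+1$, let $Z_r$ be the set of $(x_1,\dots,x_r,t)\in N^r\times[0,1]$ such that the $x_i$ are distinct, have the same image under $F_t$, and give an unstable multigerm. By Theorem \ref{mather} a), near every point of $N^r\times I$ this set is defined by finitely many analytic equations and inequalities. A relatively compact semianalytic set has finitely many connected components (\cite[Corollary 2.7]{BiMi}). The function $t$ takes no rational value on $Z_r$, so it is constant on each component. Now Theorem \ref{mather} b) gives (L2).

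3) \emph{$F$ satisfies} (L3). Condition \eqref{A} holds everywhere, so by Lemma \ref{versal} every germ is versally unfolded. Suppose that $F_t$ has unstable germs at two points $x\neq x'$. By Lemma \ref{versal} for a constant family, $j^kF_t$ is not transverse to the $\A$-orbit at either point. In the normal space to the product of the two orbit bundles, the image of $T_xN\oplus T_{x'}N$ then has codimension at least 2. The direction $\partial/\partial t$ cannot make up for this, contrary to the transversality of ${}_2j_1^kF$. So each of the finitely many unstable maps $F_t$ has at most one unstable germ.
\end{proof}

\begin{rem}\label{final}
The equivalence of i) and iii) is \cite[Theorem 6.4]{ORW} without the hypothesis that $(n+1,p+1)$ is nice. Theorem \ref{mather} c) is needed only to remove that hypothesis. Indeed, the hypothesis already makes $(n,p)$ nice, and the density of stable maps used in Proposition \ref{finite} follows from iii).

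The proof of iii) $\Rightarrow$ i) does not use (L1). In the other direction, the families we construct have stable ends $F_0$ and $F_1$, and $\widetilde F$ extends to a proper stable map of manifolds without boundary.
\end{rem}

\section{Hyperplane sections of stable germs}

Let $G:(\R^{n+1},0)\to(\R^{p+1},0)$ be a stable germ. A germ $f:(\R^n,0)\to(\R^p,0)$ is a \emph{hyperplane section} of $G$, or simply a \emph{section}, if $G$ is $\A$-equivalent to a 1-parameter unfolding of $f$. We now recover the real case of \cite[Theorem 4.6]{ORW}, which relates the extra-nice dimensions to sections of $\A_e$-codimension 1. Germs all of whose sections are stable, such as submersions, immersions and folds, have to be left out of that statement. In this section $k\geq2p+2$.

\begin{lem}\label{cod1}
We have $j^kf\notin\Lambda^k$ if and only if $\Aecod(f)\leq1$.
\end{lem}

\begin{proof}
If $\Aecod(f)\leq1$, then some 1-parameter unfolding of $f$ satisfies \eqref{A}, so the orbit of $j^kf$ has codimension at most $n+1$. Conversely, by Lemma \ref{meet} an orbit of such codimension is met transversally by some family. So \eqref{A} holds for some unfolding of a germ $g$ with $j^kg=j^kf$. The spaces $T\A_ef$ and $T\A_eg$ agree modulo $\M_n^k$. Hence Lemma \ref{versal} applies to $f$, with $k-1$ in place of $k$.
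\end{proof}

As in \cite{damon}, we describe a section by a function on the target of $G$. The subspace $\tau$ in the next proof is the one used by Mather in \cite{MaIV}.

\begin{lem}\label{irred}
Suppose that $G$ has an unstable section, and let $X_G\subset J^k(n,p)$ be the set of jets of its unstable sections. Then $X_G$ is semialgebraic, its Zariski closure is irreducible, and $\cod X_G\leq n+1$.
\end{lem}

\begin{proof}
The sections of $G$ are the germs $f=\psi\circ G\circ\Phi^{-1}(\cdot,0)$, where $(\psi,L)$ and $\Phi=(\phi,L\circ G)$ are coordinate systems on the target and the source. Let $\tau$ be the kernel of the natural surjection $T_0\R^{p+1}\to\theta(G)/T\K_eG$ induced by $wG$. By \eqref{restr} and Theorem \ref{mather} a), the section $f$ is stable if and only if this map is still onto when restricted to $\ker dL_0$. So $f$ is unstable if and only if $dL_0(\tau)=0$. This condition is linear in $L$. Therefore $X_G$ is the image, under a regular map, of a Zariski open subset of a vector space of jets $(\phi,\psi,L)$. The first two assertions follow.

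For the third, we bound the corank of this regular map at one point. Let $G=\widetilde F$ with $f=F_0$ unstable, so that $\tau\subset\R^p$, and put $s=\dim\tau$. Varying $\phi$ and $\psi$ produces the tangent vectors in $T\A f$. Taking $L=t+\varepsilon h$, with $h\in\M_p$ and $dh_0(\tau)=0$, produces $-h\dot F$. Let $T\subset\M_n\theta(f)$ be the span of all these vectors.

Applying \eqref{restr} to $\theta(G)=T\A_eG$ gives $\theta(f)=T\A_ef+\OO_p\dot F$. Multiplying by $\M_p$ gives $T\K f=T\A f+\M_p\dot F$. So the three steps of the chain
$$T\subset T\K f\subset T\K_ef\subset\theta(f)$$
have codimensions at most $s$, $n$ and $p+1-s$. Thus $T$ has codimension at most $n+p+1$ in $\theta(f)$, that is, at most $n+1$ in $\M_n\theta(f)$.
\end{proof}

\begin{teo}\label{sections}
If $(n,p)$ is extra-nice, then every stable germ $G:(\R^{n+1},0)\to(\R^{p+1},0)$ with an unstable section has a section of $\A_e$-codimension 1. When $(n+1,p+1)$ is nice, the converse also holds.
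\end{teo}

\begin{proof}
Let $k$ be large. If $(n,p)$ is extra-nice, then $\cod\Lambda^k>\cod X_G$ by Theorem \ref{main} and Lemma \ref{irred}. So some unstable section of $G$ has its jet outside $\Lambda^k$. By Lemma \ref{cod1} it has $\A_e$-codimension 1.

For the converse we verify condition ii) of Theorem \ref{main}. Since $(n+1,p+1)$ is nice, so is $(n,p)$, and there are finitely many stable germs $G$ up to $\A$-equivalence (\cite{MaIV}, \cite{MaVI}). Take one with an unstable section. Stability depends only on the $k$-jet, so $X_G$ contains no jet of a stable germ. As stable maps are dense, Lemma \ref{meet} with $m=0$ gives $\cod X_G\geq n+1$. By hypothesis and Lemma \ref{cod1}, $X_G\not\subset\Lambda^k$. Irreducibility then gives $\cod(X_G\cap\Lambda^k)\geq n+2$.

It remains to show that the semialgebraic set $\Lambda^k\setminus\bigcup_GX_G$ contains no submanifold $Y$ of codimension at most $n+1$. Suppose it does. By Lemma \ref{meet}, some $\sigma_Q$ meets $Y$ transversally at a point $z\in\R^{n+1}$. By Theorem \ref{mather} c) for $(n+1,p+1)$, we can approximate $\widetilde Q$ near $z$ by a map $(H_1,H_2)$ to $\R^p\times\R$ all of whose germs are stable. In the source coordinates $(x,H_2)$ this map has the form $\widetilde F$, with $F$ close to $Q$ near $z$. So some germ of some $F_t$ has its jet in $Y$. This germ is a section of a stable germ, and it is unstable by Lemma \ref{cod1}. Its jet therefore lies in some $X_G$, a contradiction.
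\end{proof}

Theorems \ref{main} and \ref{sections} together give the four equivalent conditions of \cite[Corollary 6.5]{ORW}.

\end{document}
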